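\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Rectangular lattices and $3d$ indices]
{\bf Rectangular lattices of monopole spins and\\ $3d$ superconformal indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lattice model built from the $3d$ $\mathcal N=2$ superconformal index is studied
on an $N\times L$ rectangle with arbitrary rapidities. When the boundary spins form
certain geometric strings, its partition function is shown to equal an explicit
product times the index of $SU(N+1)$ SQCD with $N+L+2$ flavors. This gives a
determinant formula of Basso--Dixon type. The reduction to SQCD is also proved for
the Bazhanov--Sergeev model and all its lens space extensions.
\end{abstract}

\maketitle
\tableofcontents

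\section{Introduction}

Hypergeometric integrals enter statistical mechanics through the star-triangle
relation. The elliptic beta integral \cite{S1} expresses the equality of the indices
of two dual $4d$ gauge theories \cite{DO}. It is also the star-triangle relation of
the Bazhanov--Sergeev model \cite{BS}. Gahramanov and Spiridonov \cite{GS} showed
that the $q$-beta sum-integral \cite{GR} plays the same double role in three
dimensions. A spin of their model is a point of the unit circle together with an
integer monopole number. Kels \cite{K} found this model independently, as the limit
$r\to\infty$ of models attached to the lens spaces $S^3/\Z_r$.

The star-triangle and star-star relations each remove or transform one spin. The
partition function of an $N\times L$ lattice remains an $NL$-fold sum-integral, for
which \cite{GS} gives only conjectural asymptotics. More is known for conformal
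fishnet graphs. Basso and Dixon \cite{BD} found a determinant formula for the
rectangular four-point graph. Formulas of this kind were derived by separation of
variables in two dimensions \cite{DKO} and in four \cite{DOl}. In gauge theory,
planar \emph{abelian} quivers dual to $3d$ SQCD were proposed in \cite{Ben1,Ben2}.

In this paper we prove a formula of this kind for the model of \cite{GS} and for the
elliptic models of \cite{BS,K}. It holds for all $N$ and $L$, with $2(N+L)+3$ free
continuous parameters, and reduces the $NL$-fold sum-integral to a single $A_N$
sum-integral. For $N=L=1$ it is the $E_7$ transformation of one four-leg star, and
for $N=1$ it is a Bailey chain \cite{S2}. We have not found the case $N,L\ge2$ in
the literature.

The proof uses a function $\Phi$ on which the operators that generate the Coxeter
relations of \cite{DS,GS} act by permuting parameters. It is modelled on the
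Mellin--Barnes wave functions of open Toda and spin chains \cite{KL,DKM,ADV}. The
only integral identity taken as known is the $A_n\leftrightarrow A_m$ transformation
of Rains \cite{R}, in the lens form of Kels and Yamazaki \cite{KY}.

\section{Notation and definitions}

Fix an integer $r\ge1$ and $p_k=e^{2\pi i\tau_k}$ with $|p_k|<1$, $k=1,2$. Put
$q=p_1p_2$ and $\sigma=q^{1/2}$. A \emph{variable} is a pair $(a,m)$, where
$a\in\mathbb C^*$ has a fixed logarithm and $m\in\Z_r$ is the \emph{flux}. We set
$(a,m)(a',m')=(aa',m+m')$ and write $a$ for the pair. The constants $q$ and $\sigma$
have zero flux. Define the charge $\rho(a)$ by $|a|=|\sigma|^{\rho(a)}$.

For $0\le m<r$ let $\br m=m(r-m)/r$. The lens elliptic gamma function of \cite{KY} is
\begin{equation}\label{gam}
\gamma(a,m)=(\sigma/a)^{\br m/2}e^{\pi i(\tau_1-\tau_2-1)\br m(r-2m)/6}\,
\Gamma(ap_1^m;p_1^r,q)\,\Gamma(ap_2^{r-m};p_2^r,q),
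\end{equation}
where $\Gamma(z;p,q)=(pq/z;p,q)_\infty/(z;p,q)_\infty$. It satisfies
$\gamma(a)\gamma(q/a)=1$, and its poles lie among the points $a=p_1^{-k}p_2^{-l}$,
$k,l\ge0$. For $r=\infty$ we take $p_1=p_2=\sigma$, $m\in\Z$ and
\begin{equation}\label{gaminf}
\gamma(a,m)=i^{m|m|}(\sigma/a)^{|m|/2}\,
\frac{(q^{1+|m|/2}/a;q)_\infty}{(q^{|m|/2}a;q)_\infty}.
\end{equation}

For lists $X,Y$ of variables put $\gamma(X/Y)=\prod_{a,b}\gamma(X_a/Y_b)$. Integration
over lists $X=(X_1,\dots,X_k)$ with product $D$ is defined by
$$
\int_D dX\,F=\frac{c^{k-1}}{k!}\sum_{\rm fluxes}\oint
\frac{F}{\prod_{a\ne b}\gamma(X_a/X_b)}\prod_{a<k}\frac{dX_a}{2\pi iX_a},
\qquad |X_a|=|D|^{1/k}.
$$
Here $c=(p_1^r;p_1^r)_\infty(p_2^r;p_2^r)_\infty$, and $c=1$ if $r=\infty$. For $k=1$
the integral is evaluation at $X=D$. Set
$$
I_k(D;a|b)=\int_DdX\,\gamma(a/X)\gamma(X/b).
$$
An integral is \emph{regular} if every $\gamma$-factor of $F$ that contains an
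integration variable has an argument of modulus less than $1$.

A \emph{spin} $y$ is integrated as the list $(y,y^{-1})$, and we denote this measure
by $d\mu(y)$. For $t$ of zero flux, the edge weight is
$$
W_t(x,y)=\gamma(tx^{\pm1}y^{\pm1}),
$$
a product of four factors. It is single-valued in $x$ and $y$. For $r=\infty$, the
weight $W_t$ and the measure $d\mu$ coincide with
$\Gamma_q(tx^{\pm1},\pm n;z,m)$ and $\sum_m[d_mz]$ of \cite{GS}.

Until Section 6 we assume that $r$ is finite.

{\bf Theorem} (Rains \cite{R} for $r=1$; Kels and Yamazaki \cite[Theorem 3.1]{KY}).
Let $a,b$ be lists of length $n$ with $\prod a/\prod b=q^{n-k}$. Then
\begin{equation}\label{T}
I_k(D;a|b)=\gamma(a/b)\,I_{n-k}\big(D^{-1}{\textstyle\prod a};\,qb\,|\,a\big)
\end{equation}
whenever both sides are regular. For $n=k+1$ only the left side has to be regular.

This is their statement after the substitution $X\to q/X$ on the right. For $k=2$ we
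have $\gamma(X/b)=\gamma((D/b)/X)$, so the case $n=3$ is the beta integral
\begin{equation}\label{beta}
\int_DdX\prod_{k=1}^6\gamma(a_k/X)=\prod_{k<l}\gamma(a_ka_l/D),\qquad \prod a_k=qD^3 .
\end{equation}

All parameter regions below are given by linear inequalities on charges, with the
fluxes held fixed. They are therefore convex in the logarithms of the parameters. Our
functions are holomorphic on them off a locally finite union of hypersurfaces. An
identity proved on an open subset thus holds on the whole region. We call this
\emph{continuation}.

We need the $E_7$ transformation \cite{S3} in the following form.

{\bf Lemma 1.} Let $V(D;a)=\int_DdX\prod_{k=1}^8\gamma(a_k/X)$ with
$\prod a_k=q^2D^4$. Put $\tilde D=a_1a_2a_3a_4/(qD)$. Put $\tilde a_k=a_k$ for $k\le4$
and $\tilde a_k=a_k\tilde D/D$ for $k>4$. If both sides are regular, then
\begin{equation}\label{E7}
V(D;a)=V(\tilde D;\tilde a)\prod_{k<l\le4}\gamma(a_ka_l/D)\prod_{4<k<l}\gamma(a_ka_l/D).
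\end{equation}

{\bf Proof.} For $|D|<|\tilde D|$, evaluate
$$
\int_DdX\int_{\tilde D}d\tilde X\,\gamma(X/\tilde X)
\prod_{k\le4}\gamma(a_k/X)\prod_{k>4}\gamma(\tilde a_k/\tilde X)
$$
by \eqref{beta} in the two possible orders, and compare the results. Continuation
removes the restriction on $|D|$.

\section{The rectangular lattice and its partition function}

Place spins $y_{ij}$ at the sites $1\le i\le L$, $1\le j\le N$. Join the outer sites
to fixed boundary spins
$$
x_j=y_{0j},\qquad x'_j=y_{L+1,j},\qquad \ell_i=y_{i0},\qquad \ell'_i=y_{i,N+1}.
$$
Let $\alpha_d$ $(1-L\le d\le N)$ and $\beta_s$ $(1\le s\le N+L)$ be rapidities of zero
flux. Define
$$
v_{ij}=\alpha_{j-i}/\beta_{i+j},\qquad h_{ij}=\sigma\beta_{i+j}/\alpha_{j-i+1}.
$$
The partition function is
\begin{equation}\label{Z}
\cZ=\int\prod_{i=0}^L\prod_{j=1}^NW_{v_{ij}}(y_{ij},y_{i+1,j})
\prod_{i=1}^L\prod_{j=0}^NW_{h_{ij}}(y_{ij},y_{i,j+1})\prod d\mu(y_{ij}).
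\end{equation}
For constant $\alpha$ and $\beta$ we have $hv=\sigma$. This is the homogeneous square
lattice of \cite{GS}.

We impose \emph{string boundary conditions}:
\begin{equation}\label{string}
x_{j+1}=h_{0j}x_j,\quad x'_{j+1}=\frac{x'_j}{h_{L+1,j}},\quad
\ell_{i+1}=\frac{\ell_i}{v_{i0}},\quad \ell'_{i+1}=v_{i,N+1}\ell'_i .
\end{equation}
The ratio of two neighboring boundary spins is thus the parameter of the edge that
would join them. The variables $x_1,x_1',\ell_1,\ell_1'$ and their fluxes are free.
Strings leave the unit circle, so we must specify the contours. We follow the
approach of \cite[Section 10]{R}.

Consider any finite graph with edge parameters $|t_e|<1$ and fixed boundary spins.
For an interior site $z$, let $P_z$ be the set of numbers
$y^{\pm1}p_1^kp_2^l\prod t_e$. Here $k,l\ge0$, $y$ is a boundary spin, and the product
is taken along a walk from $y$ to $z$ through interior sites. Call the parameters
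\emph{generic} if $P_z\cap P_z^{-1}=\emptyset$ for all $z$. This excludes a locally
finite family of hypersurfaces.

{\bf Lemma 2.} (a) The partition function continues holomorphically from boundary
spins on the unit circle to all generic parameters. The continuation is the integral
over a product of cycles that do not depend on the fluxes.

(b) If $P_z$ lies in the open unit disc, the spin at $z$ may be integrated last, over
the unit circle.

{\bf Proof.} (a) Consider systems of Lipschitz functions $g_z$ on the flat cylinder
$\mathbb C^*$ with the following properties:
\begin{itemize}
\item $g_z(1/w)=-g_z(w)$, and $g_z(w)-2\log|w|$ is bounded;
\item $g_z(t_ep_1^kp_2^lw)\le g_{z'}(w)-\delta$ for each interior edge $e=zz'$, with
some $\delta>0$;
\item $g_z(t_ep_1^kp_2^ly^{\pm1})<0$ for each edge $e$ from $z$ to a boundary spin $y$.
\end{itemize}
Such a system exists. Take $g_z(w)=d_z(w)-d_z(1/w)$, where
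$$
d_z(w)=\min\Big(\log|w|,\ \min_{w'\in P_z}\big(\log|w'|-K+M\operatorname{dist}(w,w')\big)\Big)
$$
and first $K$, then $M$, is chosen large. The second property follows from
$t_ep_1^kp_2^lP_{z'}\subset P_z$. The third follows from genericity.

After smoothing, integrate the spin at $z$ over a regular level set of $g_z$ close to
$g_z=0$. These cycles separate the poles tending to $0$ from those tending to
$\infty$. The conditions are open in the parameters and convex in $(g_z)$. Two nearby
systems can be exchanged one site at a time without crossing a pole. Hence the
integral is independent of the system and is holomorphic. For boundary spins on the
unit circle one can take $g_z=2\log|w|$.

(b) Let the boundary spins vary independently. The condition on $P_z$ defines a convex
region, which contains the boundary spins of modulus $1$. On this region, by (a), the
integral over the other sites is holomorphic near $|y_z|=1$. The claim follows by
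continuation.

\smallskip
No excluded hypersurface contains the locus \eqref{string}. Indeed, its equation
either involves a free boundary variable, or has the form
$p_1^kp_2^l(y/y')\prod t_e=1$ with $y,y'$ in the same string. In the second case take
homogeneous rapidities. The walk has at least as many edges parallel to that side as
there are steps from $y$ to $y'$, so the left side has modulus less than $1$. Thus
Lemma 2 defines $\cZ$.

Introduce two lists $A=(A_0,\dots,A_{N+L+1})$ and $B=(B_{-L},\dots,B_{N+1})$ by
$A_s=q\beta_s^2$, $B_d=\alpha_d^2$ and
\begin{align*}
A_0&=\sigma\alpha_0\alpha_1x_1\ell_1, &
A_{N+L+1}&=\sigma\alpha_{N-L}\alpha_{N-L+1}x'_N\ell'_L,\\
B_{N+1}&=\sigma\beta_N\beta_{N+1}x_N\ell'_1, &
B_{-L}&=\sigma\beta_L\beta_{L+1}x'_1\ell_L .
\end{align*}
By \eqref{string} we have $\prod A/\prod B=q^{L+1}$. Finally, put
$$
D=\sigma^{N+1}\ell_1\ell'_1\,\alpha_0\cdots\alpha_N\,\beta_1\cdots\beta_{N+1}.
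$$

{\bf Main Theorem.} Let $N,L\ge1$ and $1\le r\le\infty$. Assume that the edge
parameters in \eqref{Z} satisfy $|t_e|<1$, and also $|t_e|>|\sigma|$ if $r=\infty$.
Assume that $|A_s|<|D|^{1/(N+1)}<|B_d|$ for all $s,d$. Then, for generic parameters
obeying \eqref{string},
\begin{equation}\label{main}
\cZ=\frac{\prod_{i=0}^L\prod_{j=1}^N\gamma(v_{ij}^2)}{C_{\rm top}\,C_{\rm bot}}\;
I_{N+1}(D;A|B),
\end{equation}
where
\begin{align*}
C_{\rm top}&=\gamma\Big(\frac{A_0\cdots A_N}{D}\Big)
\gamma\Big(\frac{D}{B_1\cdots B_{N+1}}\Big)\prod_{s<d}\gamma(A_s/B_d),\\
C_{\rm bot}&=\gamma\Big(\frac{A_{L+1}\cdots A_{L+N+1}}{D}\Big)
\gamma\Big(\frac{D}{B_{-L}\cdots B_{N-L}}\Big)\prod_{s>d+2L}\gamma(A_s/B_d).
\end{align*}

The proof will exhibit points of this region. For $N=L=1$, formula \eqref{main} is
\eqref{E7} with $(a_1,\dots,a_4)=(v_{01}x_1^{\pm1},\,h_{10}/\ell_1,\,h_{11}\ell_1')$.

\section{Coxeter relations and Mellin--Barnes functions}

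Take spins $y_1,\dots,y_N$, rapidities $u_1,\dots,u_{2N}$ and two variables
$\kappa,\kappa'$. Put $t_k=u_k^2$. Define $\eta_j$ and $\eta'_j$ by
$$
\eta_N=\kappa u_{2N},\qquad \eta'_1=\kappa'u_1,\qquad
\frac{\eta_{j+1}}{\eta_j}=\frac{\eta'_{j+1}}{\eta'_j}=\frac{\sigma u_{2j+1}}{u_{2j}} .
$$
The variable $\chi=q\eta_j/\eta'_j$ does not depend on $j$. Introduce
$$
Y_j=(\eta_jy_j,\eta_j/y_j),\quad Y'_j=(\eta'_jy_j,\eta'_j/y_j),\quad
\omega_j=t_{2j}/\eta_j,\quad \omega'_j=\eta'_j/t_{2j-1}.
$$
For an interval $I=[l,k]$, possibly empty ($k=l-1$), put $T_I=(t_{2l-1},\dots,t_{2k})$ and
$$
D_I=D\prod_{i<l}t_{2i}^{-1}\prod_{i>k}(qt_{2i-1})^{-1},\qquad
D=\sigma^{N+1}\kappa\kappa'u_1\cdots u_{2N}.
$$
Then $D_{[j,j]}=q\eta_j\eta'_j$. To each $I$ we attach a list of length $|I|+1$ with
product $D_I$.

Let $X$ be attached to $I$, and let $X'$ be attached to a larger interval $I'$. We use
one kernel when $I'$ adds a site $k$ on the right, and another when it adds a site $l$
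on the left:
\begin{align*}
\mathrm R_k(X',X)&=\gamma(X'/X)\,\gamma(X/Y_k)\,\gamma(qY_k/X')\,
\gamma(X'/T_{[k,k]})\,\gamma(\omega_ky_k^{\pm1}),\\
\mathrm L_l(X',X)&=\gamma(X/X')\,\gamma(X'/Y'_l)\,\gamma(qY'_l/X)\,
\gamma(X'/T_I)\,\gamma(qT_I/X)\,\gamma(\omega'_ly_l^{\pm1}).
\end{align*}
If $I$ is empty and $I'=[j,j]$, then $X'_1X'_2=D_{[j,j]}$ shows that both kernels equal
$$
\varphi_j(X')=\gamma(X'/t_{2j})\,\gamma(qY_j/X')\,
\gamma(\omega_jy_j^{\pm1})\,\gamma(\omega'_jy_j^{\pm1}).
$$

A \emph{chain} is a sequence of intervals $[j,j]=I_1\subset\dots\subset I_N=[1,N]$ with
$|I_k|=k$. Given a chain, start from $\varphi_j/\gamma(\chi)$. Apply the kernels in
turn, integrating over the lists attached to $I_1,\dots,I_{N-1}$. Denote the result by
$\Phi(y;X)$, where $X$ has length $N+1$ and product $D$. By \emph{chain $(j)$} we mean
the chain that starts at $j$, grows to $[j,N]$, and then grows to the left.

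{\bf Lemma 3.} The following statements hold whenever the integrals involved are regular.

(a) The order in which a left site and a right site are added to an interval, possibly
empty, does not affect $\Phi$.

(b) For chain $(j)$ with $j<N$, multiplication of $\Phi$ by
$W_{\sigma u_{2j+1}/u_{2j}}(y_j,y_{j+1})$ exchanges $u_{2j}$ and $u_{2j+1}$.

(c) For chain $(j)$ and $v=u_{2j-1}/u_{2j}$, the operator
$\gamma(v^2)^{-1}\int d\mu(y_j)W_v(y_j',y_j)$ exchanges $u_{2j-1}$ and $u_{2j}$ and
replaces $y_j$ by $y'_j$.

(d) Multiplication by $W_{\sigma u_1/u_0}\big(\kappa'/(\sigma u_0),y_1\big)$ replaces
$(u_1,\kappa')$ by $(u_0,\kappa'u_1/u_0)$.

(e) Multiplication by $W_{\sigma u/u_{2N}}(y_N,\sigma\kappa/u)$ replaces
$(u_{2N},\kappa)$ by $(u,\kappa u_{2N}/u)$ and multiplies the result by
$\gamma(X/t_{2N})\gamma(qu^2/X)$.

In (b) and (c) the variables $\kappa,\kappa'$ are unchanged. In all cases $D$ is unchanged.

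{\bf Proof.} (a) Let $I=[l+1,k-1]$ and $n=k-l+1$. Let the lists $U$ and $\Lambda$ be
attached to $I$ and $[l,k]$. The integral over $X$ of
$\mathrm R_k(\Lambda,X)\mathrm L_l(X,U)$ contains
$$
I_n\big(D_{[l,k-1]};\ \Lambda,U\,|\,Y_k,Y'_l,T_I\big).
$$
Both parameter lists have length $2n$. The definitions give
$$
D_{[l,k]}D_I=q^n(\eta_k\eta'_l)^2\prod T_I=D_{[l,k-1]}D_{[l+1,k]} .
$$
So \eqref{T} applies, and the dual list is attached to $[l+1,k]$. The factors
$\gamma(\Lambda/Y_k)$, $\gamma(U/Y'_l)$ and $\gamma(U/T_I)$ produced by \eqref{T}
cancel their inverses in the two kernels. What remains is the integral of
$\mathrm L_l(\Lambda,X)\mathrm R_k(X,U)$.

(b) The kernels that add sites other than $j$ and $j+1$ are invariant under the
exchange. So are $\eta_{j+1}$, $\omega_j$, $\omega'_j$ and $\omega_{j+1}$. Put
$E=D_{[j,j]}$, and let $\Lambda$ be attached to $[j,j+1]$. The innermost integral is
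$V(E;a)$ with
$$
a=(\Lambda_1,\Lambda_2,\Lambda_3,\ E/t_{2j};\ \ qY_j,\ E/Y_{j+1}).
$$
In Lemma 1 we get $\tilde E=Et_{2j+1}/t_{2j}$, and $V(\tilde E;\tilde a)$ is the same
integral with $u_{2j}$ and $u_{2j+1}$ exchanged. The first product in \eqref{E7} is
$\gamma(\Lambda/t_{2j})/\gamma(\Lambda/t_{2j+1})$. It makes the required change in
$\mathrm R_{j+1}$. The second product is
$$
\gamma(\chi)\,\gamma(\tilde\chi)^{-1}\,W_{\sigma u_{2j}/u_{2j+1}}(y_j,y_{j+1}),
$$
where $\tilde\chi$ is the new value of $\chi$. Since $W_tW_{q/t}=1$, the claim follows.

(c) Only $\varphi_j/\gamma(\chi)$ depends on $y_j$ or is affected by the exchange. The
exchange multiplies $\eta_j,\omega_j,\omega'_j$ by $v$ and $\chi$ by $v^2$. Apply
\eqref{beta} to the $y_j$-integral, with parameters
$$
v(y'_j)^{\pm1},\quad q\eta_j/X_1,\quad q\eta_j/X_2,\quad \omega_j,\quad \omega'_j .
$$
The pairs containing $y'_j$ give the $y'_j$-dependent factors of the new $\varphi_j$.
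The other pairs give
$$
\gamma(v^2)\,\frac{\gamma(\chi)}{\gamma(v^2\chi)}\,
\frac{\gamma(X/t_{2j-1})}{\gamma(X/t_{2j})},
$$
as required.

(d), (e) Both replacements fix all $\eta_j$ and $\eta_j'$, and all $D_I$ with $I$
nonempty. With these fixed, $t_1$ enters $\Phi$ only through
$\gamma(\omega'_1y_1^{\pm1})$. Likewise $t_{2N}$ enters only through
$\gamma(\omega_Ny_N^{\pm1})\gamma(X/t_{2N})$, because its contributions to the kernels
$\mathrm L_l$ telescope. The ratios of the new and old values of these factors are the
stated ones.

\smallskip
We record the regularity conditions for $|y_j|=1$, including the factors that depend
on the outer list $X$. Put $c_I=\rho(D_I)/(|I|+1)$. The conditions are
\begin{equation}\label{reg}
\begin{array}{ll}
\varphi_j: & \rho(t_{2j})<c_{[j,j]}<2+\rho(\eta_j);\\[2pt]
\mathrm R_k: & c_{I'}>c_I>\rho(\eta_k)>c_{I'}-2,\quad c_{I'}>\rho(t)\ \ (t\in T_{[k,k]});\\[2pt]
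\mathrm L_l: & c_I>c_{I'}>\rho(\eta'_l)>c_I-2,\quad c_I-2<\rho(t)<c_{I'}\ \ (t\in T_I).
\end{array}
\end{equation}
The number $c_{I'}$ is a weighted mean of $c_I$ and $2+\rho(t_{2k-1})$ for
$\mathrm R_k$. It is a weighted mean of $c_I$ and $\rho(t_{2l})$ for $\mathrm L_l$.
Hence, for small $\epsilon>0$, conditions \eqref{reg} follow from
\begin{equation}\label{win}
0\le\rho(t_k)\le2-2\epsilon<c_I<2,\qquad
\tfrac18\le\rho(\eta_k),\ \rho(\eta'_l)\le\tfrac{15}8 .
\end{equation}

\section{Proof of the main theorem for finite $r$}

We integrate the spins in reading order. Let $G_{0N}=\prod_jW_{v_{0j}}(x_j,y_{1j})$. Put
\begin{align*}
G_{i0}&=G_{i-1,N}\,W_{h_{i0}}(\ell_i,y_{i1}),\\
G_{ij}&=\int d\mu(y_{ij})\,G_{i,j-1}\,W_{h_{ij}}(y_{ij},y_{i,j+1})\,
W_{v_{ij}}(y_{ij},y_{i+1,j}).
\end{align*}
Each $G_{ij}$ is the partition function of a subgraph, understood as in Lemma 2. It
depends on one free spin in each column, and $\cZ$ is $G_{LN}$ at $y_{L+1,j}=x'_j$.

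To $G_{iN}$ we attach the data
\begin{gather*}
u_{2j-1}=\beta_{i+j},\quad u_{2j}=\alpha_{j-i},\qquad
f(X)=\prod_{s=0}^{N+i}\gamma(A_s/X)\prod_{d=N-i+1}^{N+1}\gamma(X/B_d),\\
\kappa=\frac{\beta_{N+i+1}\ell'_{i+1}}\sigma=\frac{\alpha_{N-i+1}\ell'_i}\sigma,\qquad
\kappa'=\sigma\alpha_{-i}\ell_{i+1}=\sigma\beta_i\ell_i .
\end{gather*}
For $i=0$ and $i=L$ only one of the two forms of $\kappa$ and $\kappa'$ is defined.
The variable $D$ of Section 4 then equals that of Section 3.

The edges of row $i$ are exactly the operators of Lemma 3. The edge $h_{i0}$ is (d),
the edges $h_{ij}$ with $0<j<N$ are (b), the edge $h_{iN}$ is (e), and the edges
$v_{ij}$ are (c). Applied in the above order, they carry the data of $G_{i-1,N}$ to
those of $G_{iN}$. They also define data for every intermediate $G_{ij}$. Put
$$
F_{ij}=\int_DdX\,f(X)\,\Phi(y;X),
$$
where $y$ denotes the free spins of $G_{ij}$. We shall prove that
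\begin{equation}\label{ind}
G_{ij}=C_{\rm top}^{-1}\,F_{ij}\prod\gamma(v^2),
\end{equation}
where the product is over the vertical edges in $G_{ij}$.

The algebra is contained in Lemma 3, but no single choice of parameters makes all the
integrals regular. We therefore move the parameters by continuation between the steps.
For a given chain, \eqref{ind} is asserted on the convex region where $F_{ij}$ is
regular and the edges of $G_{ij}$ satisfy $|t_e|<1$. Below, $\epsilon$ is small and
$\approx$ means equality up to $O(\epsilon)$. Unless stated otherwise,
$$
\rho(\beta_s)=0,\qquad \rho(\alpha_d)=1-\epsilon .
$$
The charges of $\kappa$, $\kappa'$ and $x_N$ can be chosen freely.

\subsection*{Change of chain}
Consider $F_{iN}$, or $F_{ij}$ with $0<j<N$. In the second case $u_{2j+1}$ is an
$\alpha$, and we give it a charge $\delta$ with $0<\delta\ll\epsilon$. Choose
$\rho(\eta_j)=\frac12$ and $c_{[j,j]}=2-\frac32\epsilon$, where $j$ is arbitrary in
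the first case. Then $c_{[j+1,j+1]}=2-\frac12\epsilon+O(\delta)$. So \eqref{win} holds
for all intervals $[j,k]$, $[j+1,k]$ and $[l,N]$ with $l\le j$.

Let $\kappa_0$ be the value of $\kappa$ for $G_{0N}$. The definitions give
$$
A_0/B_{N+1}=D/(q\kappa_0^2A_1\cdots A_N).
$$
Its charge is $\approx2n+1$, where $n$ is the number of completed rows. Choose $x_N$
so that $A_0/X$ and $X/B_{N+1}$ have equal charges. Then the factors of $f$ are regular
too. We call this a \emph{standard point}.

At a standard point, Lemma 3(a) replaces $[j,j]$, $[j,j+1],\dots,[j,N-1]$ in turn by
$[j+1,j+1]$, $[j+1,j+2],\dots,[j+1,N]$. Hence \eqref{ind} for chain $(j)$ is equivalent
to \eqref{ind} for chain $(j+1)$.

\subsection*{The top boundary}
Take $F_{0N}$ with chain $(1)$ at a standard point. Let $X^k$ be the list attached to
$[1,k]$. Define
$$
w_0=A_0\chi/q,\qquad w_k=w_{k-1}A_k/B_k .
$$
From \eqref{string} we obtain
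$$
w_{k-1}/\eta_k=v_{0k}x_k,\qquad q\eta_k/w_k=v_{0k}/x_k,\qquad w_N=B_{N+1}.
$$
Put $f_k(X)=\gamma(X/w_k)\prod_{s=0}^k\gamma(A_s/X)$, so that $f_N=f$. In
$f_k(X^k)\mathrm R_k(X^k,X^{k-1})$ the factors with $A_k$ and $t_{2k-1}$ cancel. The
remaining integral over $X^k$ is
$$
I_{k+1}\big(D_{[1,k]};\ qY_k,A_0,\dots,A_{k-1}\,|\,X^{k-1},B_k,w_k\big).
$$
It is regular, since $\rho(w_k)\approx\frac32$. It is balanced with $k+2$ flavors, and
its dual list is the single variable $qw_{k-1}$. With
$E_k=\prod_{s=0}^k\gamma(A_s/w_k)$, formula \eqref{T} gives
$$
\int dX^k\,f_k(X^k)\,\mathrm R_k(X^k,X^{k-1})=
f_{k-1}(X^{k-1})\,W_{v_{0k}}(x_k,y_k)\,\frac{E_k}{E_{k-1}}\prod_{s=0}^k\gamma(A_s/B_k).
$$
Apply this for $k=N,\dots,1$. Then use $E_0=1/\gamma(\chi)$,
$\gamma(A_k/B_k)=1/\gamma(v_{0k}^2)$ and
$$
f_0(X^0)=\gamma(A_0\cdots A_N/D)\,\gamma\big(D/(B_1\cdots B_{N+1})\big).
$$
The result is \eqref{ind} for $G_{0N}$.

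\subsection*{Adding one site}
The passage from $G_{i-1,N}$ to $G_{i0}$ is Lemma 3(d). Now assume \eqref{ind} for
$G_{i,j-1}$, with chain $(j)$. At this stage $(u_{2j-1},u_{2j})=(\alpha_{j-i},\alpha_{j-i+1})$.
Give both the charge $\frac12$. Take $c_{[j,j]}=2-\epsilon$ and $\rho(\eta_j)=\nu$,
with $\frac14\le\nu\le\frac34$. Then \eqref{win} holds, and
$\rho(\omega_j)\approx\rho(\omega'_j)\approx1-\nu$. We claim that for $\nu=\frac14$
\begin{equation}\label{step}
\int_{|y_{ij}|=1}d\mu(y_{ij})\,F_{i,j-1}W_{h_{ij}}W_{v_{ij}}=\gamma(v_{ij}^2)F_{ij},
\end{equation}
provided the factors of $f$ are regular.

Let $j<N$, and treat $A_0$ and $B_{N+1}$ in $f$ as independent parameters for the
moment. Only the innermost integral changes. After operation (b) we have
$c_{[j,j]}\approx\frac32$ and $\rho(\eta_j)=\nu-1$. After (c) we have
$\rho(\eta_j)=\nu-\frac12$. By \eqref{reg}, all three stages are regular at
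$\nu=\frac34$, so \eqref{step} holds near that point. Both sides of \eqref{step} remain
regular down to $\nu=\frac14$, and continuation applies.

If $j=N$, take $\nu=\frac14$ and $\rho(\beta_{N+i})=\frac14$. After operation (e), the
six parameters in the proof of Lemma 3(c) have charges
$\approx\frac14,\frac14,\frac14,\frac14,\frac14,\frac34$. So \eqref{step} holds directly.

It remains to check that the unit circle is the correct lattice contour for $y_{ij}$,
and that $f$ is regular. Fix $\nu=\frac14$ and $\rho(x_N)=0$. In all cases
$\rho(\kappa)\approx-\frac14$ and $\rho(\kappa')\approx\frac54$. Define a height
function $H$ on the sites by $H(i,j)=i$ and
$$
H(a+1,b)-H(a,b)=\rho(\alpha_{b-a}),\qquad H(a,b+1)-H(a,b)=1-\rho(\alpha_{b-a+1}).
$$
Its increments are the charges of the edges of $G_{i,j-1}$, and
$$
H(a,b)\approx a+\tfrac12\operatorname{sgn}(b-a-j+i).
$$
So a walk from a boundary site $z$ of $G_{i,j-1}$ to $(i,j)$ has charge at least
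$\Delta_z=i-H(z)$. On the three strings $\Delta_z\ge\frac12-O(\epsilon)$, and
\eqref{string} gives
$$
\rho(\ell_a)\approx\Delta_z-\tfrac14\ \ (a\le i),\qquad
\rho(\ell'_a)\approx\tfrac14-\Delta_z\ \ (a<i),\qquad
\rho(x_b)\approx i-\tfrac12-\Delta_z\le0 .
$$
In each case $|\rho(y_z)|<\Delta_z$. For $j=N$ the new edge has
$\rho(h_{iN})\approx\frac34$, while $\rho(\ell'_i)\approx\frac12$. The free spins have
modulus $1$. Thus the set $P_{(i,j)}$ lies in the open unit disc, and Lemma 2(b) applies.

The same values give $\rho(A_0/X)\approx\rho(X/B_{N+1})\approx i-\frac34>0$. The other
factors of $f$ are regular by \eqref{win}. Hence \eqref{step} proves \eqref{ind} for
$G_{ij}$ near this point, and so on the whole region of chain $(j)$. A change of chain
prepares the next step. This proves \eqref{ind}.

\subsection*{The bottom boundary}
Take $F_{LN}$ with chain $(1)$ at a standard point, and choose $\rho(x'_1)=0$. Then
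$\rho(x'_j)\approx0$, so we may continue \eqref{ind} to $y_j=x'_j$. By \eqref{string}
the product $\xi=\eta_jx'_j$ does not depend on $j$. Thus $Y_j=(\xi,\theta_j)$, with
$$
\theta_{j+1}/\theta_j=qt_{2j+1}/t_{2j},\qquad q\xi=A_{N+L+1},\qquad
w:=\eta'_1x'_1=B_{-L},\qquad \chi=q\xi/w .
$$
Put $g_k(X)=\gamma(q\xi/X)\gamma(X/w)\prod_{l\le k}\gamma(X/t_{2l})$. Since
$\gamma(q\theta_1/X^1)=\gamma(X^1/w)$, we have
$$
\varphi_1=g_1(X^1)\,\gamma(t_2/\xi)\,\gamma(t_2/\theta_1)\,\gamma(w/t_1)\,
\gamma(D_{[1,0]}/\xi).
$$
In $\mathrm R_{k+1}(X^{k+1},X^k)g_k(X^k)$ the factors that contain both $\xi$ and $X^k$
cancel. The integral over $X^k$ is
$$
I_{k+1}\big(D_{[1,k]};\ X^{k+1}\,|\,w,\theta_{k+1},t_2,t_4,\dots,t_{2k}\big).
$$
It is regular and balanced, and its dual list is the single variable $qt_{2k+1}$. By
\eqref{T},
$$
\int dX^k\,\mathrm R_{k+1}\,g_k=g_{k+1}(X^{k+1})\,
\frac{\gamma(t_{2k+2}/\theta_{k+1})}{\gamma(t_{2k}/\theta_k)}\,
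\gamma(t_{2k+2}/\xi)\,\gamma(w/t_{2k+1})\prod_{l\le k}\gamma(t_{2l}/t_{2k+1}).
$$
Here $qt_{2k-1}=A_{L+k}$ and $t_{2k}=B_{k-L}$. Moreover,
$$
q\xi/D_{[1,0]}=A_{L+1}\cdots A_{L+N+1}/D,\qquad
q\theta_N/t_{2N}=D/(B_{-L}\cdots B_{N-L}).
$$
Multiplying the constants and including $1/\gamma(\chi)$, we find
$\Phi(x';X)=g_N(X)/C_{\rm bot}$. Since $fg_N=\gamma(A/X)\gamma(X/B)$, formula \eqref{ind}
becomes \eqref{main}.

The point just used lies in the region of the theorem, and its edge parameters also
satisfy $|t_e|>|\sigma|$. Continuation completes the proof for finite $r$.

\section{The monopole-spin model}

Put $\tau_1=\tau_2$. Fix the fluxes of the boundary spins and let $r\to\infty$ through
multiples of $12$. Then \eqref{gam} tends to \eqref{gaminf}. We need summable bounds
that are uniform in $r$.

Write $|m|\le r/2$ for the distance from $m$ to $0$ in $\Z_r$. The function $\br m$ is
subadditive, and $|m|/2\le\br m\le|m|$. Apart from the factor $(\sigma/a)^{\br m/2}$,
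the function $\gamma(a,m)$ is bounded uniformly in $m$ and $r$ on compact sets that
avoid the points $\sigma^{-k}$, $k\ge0$. Apart from the factor $\sigma^{-\br m}$, the
function $1/(\gamma(a,m)\gamma(a^{-1},-m))$ is uniformly bounded on compact sets. The
cycles of Lemma 2 do not depend on $r$.

On the lattice side, an edge with fluxes $m,m'$ at its ends contributes
$|\sigma/t_e|^{\br{m+m'}+\br{m-m'}}$. A site contributes $|\sigma|^{-\br{2m}}$. At each
site $\prod_e(\sigma/t_e)=q$. Also,
$$
\br{m+m'}+\br{m-m'}-\tfrac12\br{2m}-\tfrac12\br{2m'}=\big||m|-|m'|\big| .
$$
So each term of $\cZ$ is bounded by a constant times
$\prod_e|\sigma/t_e|^{||m|-|m'||}$. This bound is summable, because $|\sigma/t_e|<1$
and the boundary fluxes are fixed.

On the other side, the balancing condition bounds the term of $I_{N+1}$ with fluxes
$m_0,\dots,m_N$ by a constant times $|\sigma|^E$, where
$$
E=(N+1)\sum_a\br{m_a}-\sum_{a<b}\br{m_a-m_b}\ \ge\ \sum_a\br{m_a}\ \ge\ \tfrac12\sum_a|m_a| .
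$$
Dominated convergence gives \eqref{main} for $r=\infty$, with absolutely convergent
sums on both sides. The Main Theorem is proved.

\smallskip
For $r=\infty$ the result can be written with a determinant. Let
$\phi(z,m)=\gamma(A/X)\gamma(X/B)$ for a single variable $X=(z,m)$. For $0\le a,b\le N$
define
$$
J_{ab}(w,n)=\sum_{m\in\Z}\oint_{|z|=|D|^{1/(N+1)}}\phi(z,m)\,w^m\,z^{n+a-b}\,
q^{(a+b-N)m/2}\,\frac{dz}{2\pi iz}.
$$

{\bf Corollary.} Let $r=\infty$ and $D=(\zeta,M)$. Then $\cZ$ equals the prefactor in
\eqref{main} times
$$
\sum_{n\in\Z}\oint_{|w|=1}\zeta^{-n}w^{-M}\det_{0\le a,b\le N}J_{ab}(w,n)\,\frac{dw}{2\pi iw}.
$$

{\bf Proof.} For $X_a=(z_a,m_a)$ put $U_a=q^{m_a/2}z_a$ and $V_a=q^{m_a/2}/z_a$. By
\eqref{gaminf},
$$
\prod_{a\ne b}\gamma(X_a/X_b)^{-1}=\prod_{a<b}(U_a-U_b)(V_a-V_b)\prod_aq^{-Nm_a/2}.
$$
The series $J_{ab}$ converge, since $|\phi|\le\mathrm{const}\,|\sigma|^{(N+1)|m|}$.
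Andr\'eief's identity shows that $\det J$ is the Fourier transform of $I_{N+1}(D;A|B)$
with respect to $(\zeta,M)$. The latter function is analytic in $\zeta$ in an annulus
and decays exponentially in $M$, so Fourier inversion applies.

\section{The $3d$ superconformal index and duality}

For $r=\infty$, formula \eqref{main} is the equality of the generalized superconformal
indices of two $3d$ $\mathcal N=2$ theories.
\begin{itemize}
\item \textbf{Theory A}: a planar quiver with gauge group $SU(2)^{NL}$ and a
bifundamental on each interior edge. Each boundary edge gives two doublets. The
superpotential has a quartic term for each plaquette, a cubic term for each relation
\eqref{string}, and a monopole term for each node.
\item \textbf{Theory B}: $SU(N+1)$ SQCD with $N+L+2$ flavors and the monopole
superpotential. Gauge singlets flip two baryons, two antibaryons and those mesons that
occur in the prefactor of \eqref{main}.
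\end{itemize}
For finite $r$, the same formula equates the indices of the corresponding $4d$
$\mathcal N=1$ theories on $S^1\times S^3/\Z_r$. We have proved the equality of indices.
The duality of the theories is an interpretation that this equality supports.

The lattice partition function, divided by its prefactor, is invariant under
independent permutations of the lists $A$ and $B$. This group
$\mathfrak S_{N+L+2}\times\mathfrak S_{N+L+2}$ mixes the rapidities with the boundary
spins, and it is not visible in \eqref{Z}.

We close with a limitation. For homogeneous rapidities and $(N-1)(L-1)<4$, the
parameters can be chosen so that all contours in \eqref{Z} are unit circles. For
larger homogeneous rectangles the strings force the deformed contours of Lemma 2, and
$\cZ$ is an analytic continuation of a partition function with positive weights.
Formula \eqref{main} is exact at every size, but it does not by itself settle the
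free energy conjecture of \cite{GS}.

\begin{thebibliography}{99}
\bibitem{ADV} P. Antonenko, S. Derkachov, P. Valinevich, \emph{A-type open
$SL(2,\mathbb C)$ spin chain}, arXiv:2507.09568.
\bibitem{BD} B. Basso, L. Dixon, \emph{Gluing ladder Feynman diagrams into fishnets},
Phys. Rev. Lett. {\bf 119} (2017) 071601.
\bibitem{BS} V. Bazhanov, S. Sergeev, \emph{A master solution of the quantum Yang-Baxter
equation and classical discrete integrable equations}, arXiv:1006.0651.
\bibitem{Ben1} S. Benvenuti, R. Comi, S. Pasquetti, G. Pedde Ungureanu, S. Rota, A. Shri,
\emph{Planar abelian mirror duals of $\mathcal N=2$ SQCD$_3$}, arXiv:2411.05620.
\bibitem{Ben2} S. Benvenuti, R. Comi, G. Pedde Ungureanu, S. Rota, A. Shri,
\emph{Universal planar abelian duals for 3d $\mathcal N=2$ unitary CS-SQCD},
arXiv:2603.08842.
\bibitem{DKO} S. Derkachov, V. Kazakov, E. Olivucci, \emph{Basso-Dixon correlators in
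two-dimensional fishnet CFT}, arXiv:1811.10623.
\bibitem{DKM} S. Derkachov, K. Kozlowski, A. Manashov, \emph{On the separation of
variables for the modular XXZ magnet and the lattice Sinh-Gordon models},
arXiv:1806.04487.
\bibitem{DOl} S. Derkachov, E. Olivucci, \emph{Exactly solvable single-trace four point
correlators in $\chi$CFT$_4$}, arXiv:2007.15049.
\bibitem{DS} S. Derkachov, V. Spiridonov, \emph{Yang-Baxter equation, parameter
permutations, and the elliptic beta integral}, Russian Math. Surveys {\bf 68} (2013) 1027.
\bibitem{DO} F. Dolan, H. Osborn, \emph{Applications of the superconformal index for
protected operators and $q$-hypergeometric identities to $\mathcal N=1$ dual theories},
Nucl. Phys. B {\bf 818} (2009) 137.
\bibitem{GR} I. Gahramanov, H. Rosengren, \emph{Basic hypergeometry of supersymmetric
dualities}, Nucl. Phys. B {\bf 913} (2016) 747.
\bibitem{GS} I. Gahramanov, V. Spiridonov, \emph{The star-triangle relation and $3d$
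superconformal indices}, arXiv:1505.00765.
\bibitem{K} A. Kels, \emph{New solutions of the star-triangle relation with discrete and
continuous spin variables}, arXiv:1504.07074.
\bibitem{KY} A. Kels, M. Yamazaki, \emph{Elliptic hypergeometric sum/integral
transformations and supersymmetric lens index}, SIGMA {\bf 14} (2018) 013.
\bibitem{KL} S. Kharchev, D. Lebedev, \emph{Integral representations for the
eigenfunctions of quantum open and periodic Toda chains from the QISM formalism},
J. Phys. A {\bf 34} (2001) 2247.
\bibitem{R} E. Rains, \emph{Transformations of elliptic hypergeometric integrals},
Ann. of Math. {\bf 171} (2010) 169.
\bibitem{S1} V. Spiridonov, \emph{On the elliptic beta function}, Russian Math. Surveys
{\bf 56} (2001) 185.
\bibitem{S2} V. Spiridonov, \emph{A Bailey tree for integrals}, Theor. Math. Phys.
{\bf 139} (2004) 536.
\bibitem{S3} V. Spiridonov, \emph{Theta hypergeometric integrals}, arXiv:math/0303205.
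\end{thebibliography}

\end{document}
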